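\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newlist{rome}{enumerate}{1}
\setlist[rome]{label=(\roman*)}

\newcommand{\DblCat}{\mathrm{DblCat}}
\newcommand{\TwoCat}{2\mathrm{Cat}}
\newcommand{\Fold}{n\mathrm{FoldCat}}
\newcommand{\Pre}{n\mathrm{Pre}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Sn}{\mathsf{S}_n}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\cC}{\mathcal{C}}
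\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\colim}{colim}

\title{Strict double categories model double $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the double nerve exhibits the $\infty$-category of complete double $\infty$-categories as a localization of the category $\DblCat$ of strict double categories. The same is true of the $\infty$-category of $(\infty,2)$-categories. In both homotopy theories, the horizontal embedding $\bbH\colon\TwoCat\to\DblCat$ is homotopically fully faithful.

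More generally, the nerve makes strict $n$-fold categories a model for $n$-uple Segal spaces that are complete in a prescribed set of directions if and only if this set has at least two elements. In particular, they model $(\infty,n)$-categories for every $n\geq 2$.

In all of these results, it is enough to use the $n$-fold categories given by a set with $n$ preorders. We endow the category of such sets with left proper combinatorial model structures presenting these homotopy theories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

What a categorical structure is able to describe depends on which of its morphisms we agree to invert. Categories up to equivalence form a small part of the world of $\infty$-categories, namely the part with discrete mapping spaces. Similarly, $2$-categories up to biequivalence, whose homotopy theory is presented by Lack's model structure \cite{Lack2Cat,LackBicat}, form a small part of the world of $(\infty,2)$-categories.

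For double categories, there are many candidates for a notion of equivalence. Several of them are studied by Fiore, Paoli, and Pronk in \cite{FPP}. In \cite{MSV}, Moser, Sarazola, and Verdugo ask for a homotopy theory of double categories that contains that of $2$-categories through the horizontal embedding $\bbH\colon\TwoCat\to\DblCat$, and they construct one. They give a second solution in \cite{WHI}, and Moser shows in \cite{Moser} that this one embeds into the homotopy theory of double $\infty$-categories. The second solution is a localization of Campbell's gregarious model structure; see \cite{MSVeq}. In all of these approaches, a double category is a truncated object, and the passage to double $\infty$-categories is a real enlargement.

A different line of work starts from Thomason's theorem \cite{Thomason} that categories model all spaces. Fiore and Paoli extend it to $n$-fold categories in \cite{FP}. Horel shows in \cite{Horel} that categories internal to simplicial sets model $(\infty,1)$-categories, and Guetta and Moser show in \cite{GM} that strict double categories already do so. In higher dimensions, Barwick and Kan \cite{BK} use categories with $n+1$ distinguished classes of morphisms to model $n$-fold simplicial spaces. These models are not truncated, but they come at a price: one direction, or one class of morphisms, is set aside to encode spaces. In the model of \cite{GM}, this leaves no room for non-invertible $2$-cells. When only $n$ directions are used, as in Paoli's weakly globular $n$-fold categories \cite{Paoli}, the objects modeled are again truncated.

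In this paper, we show that this price need not be paid. A double category $\bA$ has a nerve $N\bA$, which is the bisimplicial set of its grids of squares. We write $\DblCat_\infty$ for the $\infty$-category of \emph{complete double $\infty$-categories}, i.e., of bisimplicial spaces that are complete Segal spaces in both directions. It is reflective in bisimplicial spaces, and so $N\bA$ generates a complete double $\infty$-category $LN\bA$. Our first main result says that every complete double $\infty$-category arises in this way, and that the whole homotopy theory can be recovered from strict double functors.

\begin{theoremA}\label{thmA}
Let $W$ be the class of double functors that are inverted by the functor $LN\colon\DblCat\to\DblCat_\infty$. Then $LN$ induces an equivalence of $\infty$-categories
\[ \DblCat[W^{-1}]\simeq\DblCat_\infty. \]
The same holds when $\DblCat_\infty$ is replaced by its reflective subcategory $\Cat_{(\infty,2)}$ of $(\infty,2)$-categories.
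\end{theoremA}

The corresponding statement for categories is false, since the complete Segal space generated by a category is truncated. What changes in dimension two is that completing one direction destroys the Segal condition in the other. For instance, there is a double groupoid with twelve objects, and at most one square with each boundary, that generates the $2$-sphere; see Example~\ref{ex:sphere}.

Two complete directions are exactly what is needed, in any dimension. For a subset $T\subseteq\{1,\dots,n\}$, we write $\Seg_n^T$ for the $\infty$-category of $n$-uple Segal spaces that are complete in the directions of $T$. The following is proved in Section~\ref{sec:main}, and contains Theorem~\ref{thmA}.

\begin{theoremA}\label{thmB}
The nerve exhibits $\Seg_n^T$ as a localization of the category $\Fold$ of strict $n$-fold categories if and only if $T$ has at least two elements. For every $n\geq2$, it also exhibits the $\infty$-category $\Cat_{(\infty,n)}$ of $(\infty,n)$-categories as a localization of $\Fold$.
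\end{theoremA}

The $n$-fold categories that we construct are of a very simple kind. A set with two preorders determines a double category, with horizontal and vertical morphisms given by the two preorders and with exactly one square for each boundary. Likewise, a set with $n$ preorders determines an $n$-fold category. No compatibility between the preorders is required. The category $\Pre$ of these objects turns out to be large enough, and in Section~\ref{sec:MS} we equip it with a model structure.

\begin{theoremA}\label{thmC}
Let $n\geq2$, and let $\cC$ be either $\Cat_{(\infty,n)}$ or $\Seg_n^T$ with $|T|\geq2$. There is a left proper combinatorial model structure on the category $\Pre$ of sets with $n$ preorders, whose weak equivalences are the morphisms that the nerve sends to equivalences in $\cC$. The nerve identifies its underlying $\infty$-category with $\cC$.
\end{theoremA}

We do not know whether the class $W$ of Theorem~\ref{thmA} is part of a model structure on the whole of $\DblCat$. The model structure of Theorem~\ref{thmC} lives on a full subcategory with the same homotopy theory.

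Finally, we return in Section~\ref{sec:comparison} to the problem posed in \cite{MSV}. The homotopy theories of Theorem~\ref{thmA} solve it, and they are localizations of the gregarious homotopy theory.

\begin{theoremA}\label{thmD}
For either class of weak equivalences in Theorem~\ref{thmA}, a $2$-functor $F$ is a biequivalence if and only if $\bbH F$ is a weak equivalence, and $\bbH\colon\TwoCat\to\DblCat$ is homotopically fully faithful. Moreover, both classes contain the gregarious equivalences.
\end{theoremA}

The heart of the paper is Section~\ref{sec:resolution}, where we construct a natural resolution of an arbitrary $n$-fold simplicial set by a set with $n$ preorders. It has two steps. We first subdivide, so that simplices become determined by their vertices; here each direction is subdivided using isomorphisms in another one. We then pass to an object in which the remaining unwanted composites are no longer defined, and in which the Segal conditions hold strictly.

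Several ingredients have classical sources. The second step is modeled on Dowker's duality for relations \cite{Dowker}, in the form using rectangles that appears in \cite{BS}. The indexing poset of the first step is a labelled variant of Kock's fat delta \cite{Kock}, which Sattler \cite{Sattler} showed to be a replacement for $\Delta$. The use of contractible groupoids as simplices goes back to Joyal and Tierney \cite{JT}. Theorem~\ref{thmC} is an analogue of Raptis's model structure on posets \cite{Raptis}, with long mapping cylinders playing the role of Thomason's Dwyer maps.

\section{Multisimplicial preliminaries}\label{sec:prelim}

In this section, we introduce the strict and the weak structures that we wish to compare, and we give some criteria for a map to be a weak equivalence. We use the language of $\infty$-categories of \cite{HTT}. We call a functor $F\colon\mathcal D\to\mathcal E$ a \textbf{localization} if it induces an equivalence $\mathcal D[W^{-1}]\simeq\mathcal E$, where $W$ is the class of morphisms inverted by $F$. No adjoint is required.

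\subsection{Strict structures}

\begin{notation}
Let $n\geq1$. We write the objects of $\Delta^n=\Delta\times\dots\times\Delta$ as tuples $\bk=(k_1,\dots,k_n)$, and we refer to the indices $1,\dots,n$ as \textbf{directions}. When $n=2$, direction $1$ is horizontal and direction $2$ is vertical.

We write $\Pn$ for the $\infty$-category of presheaves of spaces on $\Delta^n$, and $\Sn\subseteq\Pn$ for the category of presheaves of sets. The representables are denoted by $\Delta[\bk]$. A \textbf{$d$-line} of a presheaf is a simplicial object obtained from it by fixing all coordinates except the $d$-th one.
\end{notation}

An \textbf{$n$-fold category} is a category internal to $(n-1)$-fold categories, a $0$-fold category being a set. The nerve $N\colon\Fold\to\Sn$ is fully faithful, and its image consists of the presheaves all of whose lines are nerves of categories; see \cite[\S 2]{FP}.

\begin{defn}
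An \textbf{$n$-preordered set} is a set $P$ with $n$ preorders $\leq_1,\dots,\leq_n$. A morphism is a map that preserves each of them. We write $\Pre$ for the resulting category.
\end{defn}

\begin{defn}
We write $[\bk]$ for the set $[k_1]\times\dots\times[k_n]$, where $x\leq_dy$ if $x_d\leq y_d$ and $x_e=y_e$ for all $e\neq d$. A \textbf{grid} of size $\bk$ in an $n$-preordered set $P$ is a morphism $[\bk]\to P$. The \textbf{nerve} $NP\in\Sn$ is the presheaf of grids in $P$.
\end{defn}

\begin{rmk}\label{rmk:pre}
The lines of $NP$ are nerves of preorders, and so $NP$ is the nerve of an $n$-fold category. In this way, $\Pre$ is a full subcategory of $\Fold$. We have $N[\bk]=\Delta[\bk]$, and $N\colon\Pre\to\Sn$ preserves products and filtered colimits.
\end{rmk}

\begin{notation}
For a set $V$, we write $J_d^V$ for the $n$-preordered set $V$ in which any two elements are related by $\leq_d$, and the other preorders are equalities. We use the same symbol for its nerve, so that $(J_d^V)_\bk=V^{k_d+1}$. We set $J_d=J_d^{\{0,1\}}$. For $n=1$ we omit the subscript; thus $J$ is the nerve of the free-living isomorphism.

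A \textbf{$J_d$-homotopy} in $\Sn$ is a map $Y\times J_d\to Y'$. This gives a notion of \textbf{$J_d$-homotopy equivalence}, which is stable under products with any object.
\end{notation}

\subsection{Weak structures}

We refer to \cite{Rezk} for Segal spaces and completeness. Note that constant simplicial spaces are complete Segal spaces.

\begin{defn}
For $T\subseteq\{1,\dots,n\}$, let $\Seg_n^T\subseteq\Pn$ be the full subcategory of the presheaves all of whose lines are Segal spaces, and whose $d$-lines are complete for all $d\in T$. The objects of $\DblCat_\infty=\Seg_2^{\{1,2\}}$ are the \textbf{complete double $\infty$-categories}, as in \cite{Ruit}.

An \textbf{$(\infty,n)$-category} is an object $X$ of $\Seg_n^{\{1,\dots,n\}}$ such that $X_{k_1,\dots,k_{d-1},0,\bullet,\dots,\bullet}$ is constant, for all $d<n$ and all $k_1,\dots,k_{d-1}$. We write $\Cat_{(\infty,n)}$ for the full subcategory that they span.
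\end{defn}

\begin{rmk}\label{rmk:JFS}
These are Barwick's complete $n$-fold Segal spaces \cite{Barwick}. Indeed, in the presence of the Segal and constancy conditions, all lines are complete as soon as the lines $X_{k_1,\dots,k_{d-1},\bullet,0,\dots,0}$ are; see \cite[Lemma 2.8]{JFS}.
\end{rmk}

Our arguments use only one property of these subcategories.

\begin{defn}
Let $n\geq2$, and let $\cC\subseteq\Pn$ be an accessible reflective subcategory with reflection~$L$. A map inverted by $L$ is an \textbf{$L$-equivalence}. We say that $\cC$ is \textbf{admissible} if the projection $Y\times J_d\to Y$ is an $L$-equivalence for all $Y\in\Sn$ and $d\in\{1,2\}$.
\end{defn}

\begin{lemma}\label{lem:admissible}
Let $\cC\subseteq\Pn$ be an accessible reflective subcategory, where $n\geq2$. If the $1$-lines and $2$-lines of all objects of $\cC$ are complete Segal spaces, then $\cC$ is admissible. In particular, $\Cat_{(\infty,n)}$ is admissible, and so is $\Seg_n^T$ whenever $\{1,2\}\subseteq T$.
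\end{lemma}

\begin{proof}
Since $L$-equivalences are closed under colimits in $\Pn$, we may assume that $Y=\Delta[\bk]$. Mapping $Y\times J_d\to Y$ into $X\in\cC$ amounts to mapping $\Delta[k_d]\times J\to\Delta[k_d]$ into a $d$-line of $X$. This gives an equivalence, since the complete Segal space model structure is cartesian and $J\to\Delta[0]$ is a weak equivalence in it; see \cite[Theorem 7.2]{Rezk}. The two subcategories named in the statement consist of the objects that are local for a set of maps, and so they are accessible and reflective.
\end{proof}

\subsection{Criteria for weak equivalences}

We fix an admissible subcategory $\cC$.

\begin{lemma}\label{lem:homotopy}
Let $d\in\{1,2\}$.
\begin{rome}
\item Every $J_d$-homotopy equivalence in $\Sn$ is an $L$-equivalence.
\item A map in $\Sn$ that restricts to a $J$-homotopy equivalence on each $d$-line is an $L$-equivalence.
\item Two morphisms $f,g\colon P\to P'$ in $\Pre$ such that $f(x)\leq_dg(x)\leq_df(x)$ for all $x\in P$ have $J_d$-homotopic nerves.
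\end{rome}
\end{lemma}

\begin{proof}
The two inclusions $Y\to Y\times J_d$ are sections of the same $L$-equivalence. Hence $J_d$-homotopic maps become homotopic in $\cC$, which proves (i).

For (ii), let $\bk'$ range over the tuples indexed by the directions other than $d$. Write $Y_{\bk'}$ for the corresponding $d$-line of $Y$, seen as a presheaf that is constant in the other directions. By the Yoneda lemma, $Y$ is naturally the coend in $\Pn$ of the objects $Y_{\bk'}\times\Delta[\mathbf m']$. The given map induces a $J_d$-homotopy equivalence on each of these. It is therefore a colimit of $L$-equivalences.

For (iii), the map $P\times J_d\to P'$ given by $f$ and $g$ preserves $\leq_d$ by the hypothesis, and preserves the other preorders because $f$ and $g$ do.
\end{proof}

Note that (ii) does not require the homotopy inverses on the various lines to be compatible. The next lemma allows us to compute colimits of $\cC$ inside $\Sn$.

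\begin{lemma}\label{lem:coend}
Let $\cI$ be a small category, and let $G\colon\cI\to\Sn$ be a functor such that
\begin{rome}
\item for each $\bk$, the functor $G(-)_\bk$ is a coproduct of corepresentable functors, and
\item each $G(i)$ is of the form $J_1^V\times J_2^{V'}$ with $V$ and $V'$ non-empty.
\end{rome}
For $F\colon\cI^\op\to\Sn$, let $G\otimes F=\int^{i}G(i)\times F(i)$ be the coend in the category $\Sn$. Then the projections $G(i)\times F(i)\to F(i)$ induce an $L$-equivalence
\[ G\otimes F\to\colim F, \]
natural in $F$, where the colimit on the right is taken in $\Pn$.
\end{lemma}

\begin{proof}
Write $G(-)_\bk=\coprod_\lambda\cI(i_\lambda,-)$. By the Yoneda lemma, the value of the coend at $\bk$ is the set $\coprod_\lambda F(i_\lambda)_\bk$, whether the coend is computed in sets or in spaces. So $G\otimes F$ is also the coend in $\Pn$. Each projection $G(i)\times F(j)\to F(j)$ is a composite of a $J_1$-homotopy equivalence and a $J_2$-homotopy equivalence. These projections therefore induce an $L$-equivalence from $G\otimes F$ to the coend in $\Pn$ in which $G$ is replaced by the terminal functor. The latter is $\colim F$.
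\end{proof}

\begin{ex}\label{ex:sphere}
Let $n=2$, and let $P$ be the set of pairs $(i,j)$ of distinct elements of $\{0,\dots,m+1\}$. Set $(i,j)\leq_1(i',j')$ if $j=j'$, and $(i,j)\leq_2(i',j')$ if $i=i'$. A grid in $P$ consists of two sequences $(i_0,\dots,i_p)$ and $(j_0,\dots,j_q)$ with no common entry. By Lemma~\ref{lem:homotopy}(ii), forgetting the first sequence is an $L$-equivalence onto the union of the $J_2^\sigma$, where $\sigma$ ranges over the faces of $\partial\Delta[m+1]$. By Lemma~\ref{lem:coend}, this union is $L$-equivalent to the constant presheaf at the sphere $S^m$. Hence the double groupoid $P$ generates the complete double $\infty$-category that is constant at $S^m$.
\end{ex}

\section{Resolving multisimplicial sets by preorders}\label{sec:resolution}

Throughout this section, we assume that $n\geq2$ and we fix an admissible subcategory $\cC\subseteq\Pn$. Our goal is the following result. The construction itself does not depend on $\cC$.

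\begin{thm}\label{thm:resolution}
There is a functor $\Phi\colon\Sn\to\Pre$ together with a natural $L$-equivalence $N\Phi X\to X$.
\end{thm}

In Section~\ref{subsec:complexes}, we resolve the presheaves that are obtained from an $n$-preordered set by keeping only some of its grids. In Section~\ref{subsec:labels}, we show that every presheaf is naturally resolved by one of this kind.

\subsection{Preordered complexes}\label{subsec:complexes}

\begin{defn}
A \textbf{preordered complex} is an $n$-preordered set $V$ with a family of non-empty finite subsets, called \textbf{faces}, that contains the singletons and is closed under taking non-empty subsets. A morphism is a morphism in $\Pre$ that sends faces to faces. We write $K(V)\subseteq NV$ for the presheaf of the grids whose image is a face.
\end{defn}

The presheaf $K(V)$ is usually not the nerve of an $n$-fold category, since two adjacent grids need not lie in a common face. To repair this, we let each object carry two faces, and we require each direction to preserve at least one of them.

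\begin{defn}
Let $V$ be a preordered complex. We define $D(V)$ to be the set of triples $(v,a,b)$, where $a$ and $b$ are faces and $v\in a\subseteq b$. We set $(v,a,b)\leq_d(v',a',b')$ if $v\leq_dv'$ and
\begin{rome}
\item $b=b'$, when $d=1$,
\item $a=a'$, when $d=2$,
\item $a=a'$ and $b=b'$, when $d\geq3$.
\end{rome}
These relations are preorders, and $D$ is a functor from preordered complexes to $\Pre$.
\end{defn}

\begin{prop}\label{prop:rectangles}
The assignment $(v,a,b)\mapsto v$ induces a natural $L$-equivalence $ND(V)\to K(V)$.
\end{prop}

\begin{proof}
In a grid $[\bk]\to D(V)$, the face $a$ at a point $x$ depends only on $x_1$, and the face $b$ depends only on $x_2$. Such a grid therefore consists of a grid $z\colon[\bk]\to V$ and faces $a_0,\dots,a_{k_1}$ and $b_0,\dots,b_{k_2}$ such that
\[ z(x)\in a_{x_1}\ \text{ for all }x,\qquad a_i\subseteq b_j\ \text{ for all }i,j. \]
The image of $z$ is contained in $b_0$, so $z$ lies in $K(V)$. Let $Y\in\Sn$ be the presheaf of pairs $(z,a_\bullet)$ such that $z(x)\in a_{x_1}$ for all $x$, and such that $\bigcup_ia_i$ is a face. Our map factors as
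\[ ND(V)\longrightarrow Y\longrightarrow K(V). \]

We consider the first map on a $2$-line. Since $k_1$ is fixed, it is a coproduct, over the sequences $a_\bullet$ whose union is a face, of projections
\[ Z(a_\bullet)\times J^{B(a_\bullet)}\to Z(a_\bullet). \]
Here $Z(a_\bullet)$ is the simplicial set of grids $z$ with $z(x)\in a_{x_1}$ for all $x$, and $B(a_\bullet)$ is the set of faces containing $\bigcup_ia_i$. This set is non-empty, so the map is a $J$-homotopy equivalence.

We now consider the second map on a $1$-line. For a grid $z$ in $K(V)$, let $c_i(z)$ be the face $\{z(x)\mid x_1=i\}$. This is compatible with the simplicial operators in direction $1$, and so $z\mapsto(z,c_\bullet(z))$ is a section. Given $(z,a_\bullet)$ in $Y$ and a simplex $\epsilon=(\epsilon_0,\dots,\epsilon_{k_1})$ of $J$, set
\[ a_i^\epsilon=c_i(z)\ \text{ if }\epsilon_i=0,\qquad a_i^\epsilon=a_i\ \text{ if }\epsilon_i=1. \]
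Since $c_i(z)\subseteq a_i$, the pair $(z,a^\epsilon_\bullet)$ lies in $Y$. This defines a $J$-homotopy from the map $(z,a_\bullet)\mapsto(z,c_\bullet(z))$ to the identity.

By Lemma~\ref{lem:homotopy}(ii), both maps are $L$-equivalences.
\end{proof}

\subsection{The complex of labelled simplices}\label{subsec:labels}

We now want to subdivide a presheaf $X\in\Sn$. To index the subdivision by a poset, while still accounting for degeneracies, we give names to the vertices of a simplex and allow one vertex to have several names.

\begin{defn}
A \textbf{labelled ordinal} $Q$ is a non-empty finite subset of $\mathbb N$ with a total preorder $\preceq$, which need not be related to the order of $\mathbb N$. We write $\sim$ for the associated equivalence relation, and $\ov Q\in\Delta$ for the quotient of $Q$ by $\sim$.

We set $Q\leq Q'$ if $Q$ is a subset of $Q'$ and the inclusion preserves $\preceq$. This defines a poset~$\cQ$, and $Q\mapsto\ov Q$ is a functor $\cQ\to\Delta$. We use the same notation for the induced functor $\cQ^n\to\Delta^n$. For $Q\leq Q'$ in $\cQ^n$, we denote the induced map by $\iota\colon\ov Q\to\ov{Q'}$, and we call $\iota^*\xi$ the \textbf{restriction} of an element $\xi\in X_{\ov{Q'}}$.
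\end{defn}

\begin{notation}
For a poset $E$, let $\Sd(E)$ be the poset of non-empty finite chains in $E$, ordered by inclusion. Let $\Int(E)$ be the poset of pairs $e\leq e'$, ordered by inclusion of the intervals that they bound. The map
\[ \Sd(E)^\op\to\Int(E)^\op,\qquad\alpha\mapsto(\min\alpha,\max\alpha) \]
is cofinal. Indeed, the chains contained in a given interval form the subdivision of a poset with a least element, which is weakly contractible. In particular, $E$, $\Sd(E)$, and $\Int(E)$ have the same classifying space.
\end{notation}

We first check that labelled simplices recover $X$.

\begin{lemma}\label{lem:labels}
For $X\in\Sn$, let $H\colon\Int(\cQ^n)^\op\to\Sn$ be given by $H(Q,Q')=\Delta[\ov Q]\times X_{\ov{Q'}}$. Then the maps $(\theta,\xi)\mapsto(\iota\theta)^*\xi$ induce an equivalence $\colim H\simeq X$ in $\Pn$.
\end{lemma}

\begin{proof}
Fix $\bk$. Let $E$ be the poset of triples $(Q,\theta,\xi)$, with $Q\in\cQ^n$, $\theta\colon\bk\to\ov Q$, and $\xi\in X_{\ov Q}$, where
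\[ (Q,\theta,\xi)\leq(Q',\theta',\xi')\quad\text{if}\quad Q\leq Q',\ \ \theta'=\iota\theta,\ \text{ and }\ \xi=\iota^*\xi'. \]
The category of elements of $H(-)_\bk$ is $\Int(E)^\op$, and so $(\colim H)_\bk$ is the classifying space of~$E$. The poset $E$ is the disjoint union, over $\zeta\in X_\bk$, of the subposets $E_\zeta$ on which $\theta^*\xi=\zeta$. We must show that each $E_\zeta$ is weakly contractible.

Let $E'\subseteq E_\zeta$ be a finite, possibly empty, subposet. For each direction $d$, choose distinct natural numbers $t_{d,0},\dots,t_{d,k_d}$ that do not occur in any element of $E'$, and let $T_d\in\cQ$ be this set with the order $t_{d,0}\prec\dots\prec t_{d,k_d}$. Then $T=(T_1,\dots,T_n)$ satisfies $\ov T=\bk$, and $e_0=(T,\id,\zeta)$ is an element of $E_\zeta$.

Given $e=(Q,\theta,\xi)\in E'$, let $\widehat Q_d$ be obtained from $Q_d$ by adding each $t_{d,i}$ to the class $\theta_d(i)$. This does not change the quotient $\ov Q$, so $\widehat e=(\widehat Q,\theta,\xi)$ is an element of $E_\zeta$. The map $e\mapsto\widehat e$ preserves the order, because $\theta'=\iota\theta$ whenever $e\leq e'$. Moreover, we have
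\[ e\leq\widehat e\geq e_0, \]
where the second inequality induces the map $\iota=\theta$. Hence $E_\zeta$ is non-empty and the inclusion of each finite subposet is null-homotopic, as required.
\end{proof}

To realize this colimit as a preordered complex, we need morphisms that change the labelled ordinal $Q_d$. If these were isomorphisms in direction $d$, then conjugating by them would force $Q_d\leq Q'_d$ to reflect the preorder, and degeneracies would be lost. We therefore place them in another direction.

\begin{defn}
We set $h(1)=2$, and $h(d)=1$ for $d\geq2$. For $Q\in\cQ$, we define $R_d(Q)$ to be the set $Q$ with the following preorders:
\begin{rome}
\item $\leq_d$ is $\preceq$,
\item $\leq_{h(d)}$ is equality,
\item every other $\leq_e$ is $\sim$.
\end{rome}
For $Q\in\cQ^n$, we set $R(Q)=R_1(Q_1)\times\dots\times R_n(Q_n)$. This defines a functor $R\colon\cQ^n\to\Pre$, and passing to classes gives a natural morphism $R(Q)\to[\ov Q]$.
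\end{defn}

\begin{lemma}\label{lem:R}
For every $Q\in\cQ^n$, the map $NR(Q)\to\Delta[\ov Q]$ is an $L$-equivalence.
\end{lemma}

\begin{proof}
The morphism $R(Q)\to[\ov Q]$ is the product of the quotient maps $\pi_d$ from $R_d(Q_d)$ to the ordinal $\ov{Q_d}$ placed in direction $d$. A choice of representatives gives a section $\sigma_d$ of $\pi_d$ in $\Pre$. Let $e$ be the element of $\{1,2\}$ different from $h(d)$. Then $\leq_e$ contains $\sim$ on $R_d(Q_d)$. By Lemma~\ref{lem:homotopy}(iii), the composite $\sigma_d\pi_d$ is $J_e$-homotopic to the identity, so $N\pi_d$ is a $J_e$-homotopy equivalence. Changing one factor at a time, we conclude by Lemma~\ref{lem:homotopy}(i).
\end{proof}

\begin{defn}\label{def:VX}
Let $X\in\Sn$. We define the preordered complex $V(X)$ as follows.
\begin{rome}
\item Its elements are the triples $(Q,s,\xi)$ with $Q\in\cQ^n$, $s\in R(Q)$, and $\xi\in X_{\ov Q}$.
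\item We set $(Q,s,\xi)\leq_e(Q',s',\xi')$ if, for every direction $d$,
\[ \begin{cases} s_d=s'_d & \text{when }e=h(d),\\ Q_d=Q'_d\ \text{ and }\ s_d\leq_es'_d\ \text{ in }R_d(Q_d) & \text{when }e\neq h(d).\end{cases} \]
\item A non-empty finite set of elements $(Q,s,\xi)$ is a face if the $Q_1$ that occur form a chain $\alpha$ in $\cQ$, the tuples $(Q_2,\dots,Q_n)$ that occur form a chain $\beta$ in $\cQ^{n-1}$, and all the $\xi$ that occur are restrictions of a single element of $X_{\ov{Q^+}}$, where $Q^+=(\max\alpha,\max\beta)$.
\end{rome}
The relations in (ii) are preorders, and the condition in (iii) passes to non-empty subsets. A map $X\to X'$ acts on the component $\xi$, and this makes $V$ a functor.
\end{defn}

\begin{notation}
Let $\cI=\Sd(\cQ)\times\Sd(\cQ^{n-1})$. For $(\alpha,\beta)\in\cI$, we write $Q^-=(\min\alpha,\min\beta)$ and $Q^+=(\max\alpha,\max\beta)$. We define $G\colon\cI\to\Sn$ and $F\colon\cI^\op\to\Sn$ by
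\[ G(\alpha,\beta)=J_2^\alpha\times J_1^\beta,\qquad F(\alpha,\beta)=NR(Q^-)\times X_{\ov{Q^+}}. \]
An element of $G(\alpha,\beta)_\bk$ is a pair of sequences $(A_0,\dots,A_{k_2})$ in $\alpha$ and $(B_0,\dots,B_{k_1})$ in $\beta$. So $G(-)_\bk$ is the coproduct, over all pairs of sequences $(A_\bullet,B_\bullet)$ whose entries form chains, of the functors corepresented by these chains. Hence $G$ satisfies the hypotheses of Lemma~\ref{lem:coend}.
\end{notation}

\begin{lemma}\label{lem:grids}
There is an isomorphism $K(V(X))\cong G\otimes F$, natural in $X$.
\end{lemma}

\begin{proof}
By the above description of $G$, an element of $(G\otimes F)_\bk$ consists of two sequences $A_\bullet$ and $B_\bullet$ whose sets of entries are chains $\alpha$ and $\beta$, a grid $[\bk]\to R(Q^-)$, and an element of $X_{\ov{Q^+}}$. We extract this data from a grid $x\mapsto(Q(x),s(x),\xi(x))$ in $V(X)$ whose image is a face.

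By Definition~\ref{def:VX}(ii), the component $Q_d(x)$ depends only on $x_{h(d)}$. Thus $Q(x)=(A_{x_2},B_{x_1})$ for unique sequences $A_\bullet$ in $\cQ$ and $B_\bullet$ in $\cQ^{n-1}$. By (iii), their sets of entries are chains $\alpha$ and~$\beta$. Since $x_1$ and $x_2$ vary independently, both $Q^-$ and $Q^+$ occur among the $Q(x)$. In particular, the element of $X_{\ov{Q^+}}$ in (iii) is unique, and giving it is the same as giving all the $\xi(x)$.

Again by (ii), the label $s_d(x)$ does not depend on $x_{h(d)}$. Choosing $x_{h(d)}$ so that $Q_d(x)=Q_d^-$, we see that $s_d$ is a grid in $R_d(Q_d^-)$. Conversely, every grid in $R_d(Q_d^-)$ satisfies the conditions on $s_d$ in (ii), because the inclusions $R_d(Q_d^-)\to R_d(Q_d(x))$ are morphisms.

This gives a bijection for each $\bk$. On both sides, a morphism of $\Delta^n$ acts by reindexing the sequences and the grid $s$, including $R(Q^-)$ into its value at the new minimum, and restricting $\xi$ to the new maximum. So the bijections form an isomorphism of presheaves.
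\end{proof}

\begin{prop}\label{prop:subdivision}
There is a natural $L$-equivalence $K(V(X))\to X$.
\end{prop}

\begin{proof}
The maps $NR(Q^-)\to\Delta[\ov{Q^-}]$ define a natural map $F(\alpha,\beta)\to H(Q^-,Q^+)$. Consider the composite
\[ K(V(X))\cong G\otimes F\to\colim_{\cI^\op}F\to\colim_{\cI^\op}H(Q^-,Q^+)\to\colim_{\Int(\cQ^n)^\op}H\to X \]
in $\Pn$. The first arrow is an $L$-equivalence by Lemma~\ref{lem:coend}, and the second by Lemma~\ref{lem:R}. The third is an equivalence: we have $\Int(\cQ^n)=\Int(\cQ)\times\Int(\cQ^{n-1})$, so $\cI^\op\to\Int(\cQ^n)^\op$ is a product of two cofinal functors. The last arrow is an equivalence by Lemma~\ref{lem:labels}. All of these maps are natural in $X$, and the composite lies in the full subcategory $\Sn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
We set $\Phi X=D(V(X))$. The natural map $N\Phi X\to K(V(X))\to X$ is an $L$-equivalence by Propositions~\ref{prop:rectangles} and~\ref{prop:subdivision}.
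\end{proof}

\section{The homotopy theory of \texorpdfstring{$n$}{n}-fold categories}\label{sec:main}

This section contains the proofs of Theorems~\ref{thmA} and~\ref{thmB}. In Section~\ref{subsec:loc}, we use the resolution $\Phi$ to show that every admissible subcategory is a localization of $\Fold$. In Section~\ref{subsec:sharp}, we show that one complete direction is not enough.

\subsection{The nerve is a localization}\label{subsec:loc}

Let $n\geq2$ and let $\cC$ be admissible. We write $s\Sn$ for the category of simplicial objects in $\Sn$, i.e., of simplicial presheaves on $\Delta^n$. The functor $s\Sn\to\Pn$ that takes the colimit over $\Delta^\op$ is the localization at the objectwise weak equivalences; see \cite[Proposition 4.2.4.4]{HTT} or \cite[Theorem 7.9.8]{Cisinski}. Hence its composite with $L$,
\[ \gamma\colon s\Sn\to\cC, \]
is also a localization. We first move the simplicial direction into direction $1$.

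\begin{lemma}\label{lem:rho}
There is a functor $\rho\colon s\Sn\to\Sn$ with a natural equivalence $L\rho\simeq\gamma$. For $Y\in\Sn$, seen as a constant simplicial object, there is a natural $L$-equivalence $\rho Y\to Y$.
\end{lemma}

\begin{proof}
Let $\Delta_\inj\subseteq\Delta$ be the subcategory of injective maps, and let $G\colon\Delta_\inj\to\Sn$ be given by $G([m])=J_1^{[m]}$. A map of sets $[k_1]\to[m]$ factors uniquely as a surjection of sets $[k_1]\to[j]$ followed by a morphism of $\Delta_\inj$. So $G$ satisfies the hypotheses of Lemma~\ref{lem:coend}.

We set $\rho X=G\otimes X|_{\Delta_\inj^\op}$. Since $\Delta_\inj^\op\to\Delta^\op$ is cofinal by \cite[Lemma 6.5.3.7]{HTT}, Lemma~\ref{lem:coend} gives a natural $L$-equivalence $\rho X\to\colim_{\Delta^\op}X$. When $X$ is constant at $Y$, its target is $Y$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $\cC\subseteq\Pn$ be admissible. Then both functors
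\[ LN\colon\Fold\to\cC\qquad\text{and}\qquad LN\colon\Pre\to\cC \]
are localizations.
\end{thm}

\begin{proof}
Let $\cK$ be either of the two categories, identified with a full subcategory of $\Sn$ through the nerve. Let $W$ be the class of $L$-equivalences in $\cK$, and let $\ov L\colon\cK[W^{-1}]\to\cC$ be the induced functor. Since $\cK$ contains $\Pre$, we have a functor
\[ \Xi=\Phi\rho\colon s\Sn\to\cK. \]
By Theorem~\ref{thm:resolution} and Lemma~\ref{lem:rho}, there is a natural equivalence $L\Xi\simeq\gamma$. In particular, $\Xi$ sends the maps inverted by $\gamma$ into $W$. As $\gamma$ is a localization, $\Xi$ induces a functor $\ov\Xi\colon\cC\to\cK[W^{-1}]$, and $\ov L\,\ov\Xi\simeq\id$.

The restriction of $\gamma$ to the constant simplicial objects in $\cK$ is $L$. Hence $\ov\Xi\,\ov L$ is induced by the endofunctor $Y\mapsto\Phi\rho Y$ of $\cK$. The composite $\Phi\rho Y\to\rho Y\to Y$ is a natural $L$-equivalence, and it is a morphism of $\cK$ because $\cK$ is full in $\Sn$. Therefore $\ov\Xi\,\ov L\simeq\id$.
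\end{proof}

Together with Lemma~\ref{lem:admissible}, this gives Theorem~\ref{thmA} and the second half of Theorem~\ref{thmB}.

\begin{cor}\label{cor:infn}
The nerve exhibits $\DblCat_\infty$ as a localization of $\DblCat$. For every $n\geq2$, it exhibits $\Cat_{(\infty,n)}$ as a localization of $\Fold$, and also of $\Pre$.
\end{cor}

\begin{rmk}
Theorem~\ref{thm:main} applies to the subcategory of constant presheaves. For $n=2$, it also applies to the presheaves that are constant in one direction and complete Segal spaces in the other. This recovers, at the level of $\infty$-categories, the results of \cite{FP} and \cite{GM} that $n$-fold categories model spaces and that double categories model $(\infty,1)$-categories. It does not recover the model structures of these papers.
\end{rmk}

\subsection{Two complete directions are necessary}\label{subsec:sharp}

We now complete the proof of Theorem~\ref{thmB}.

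\begin{thm}\label{thm:sharp}
Let $n\geq1$ and $T\subseteq\{1,\dots,n\}$, and let $L$ be the reflection onto $\Seg_n^T$. The following are equivalent.
\begin{rome}
\item The functor $LN\colon\Fold\to\Seg_n^T$ is a localization.
\item The functor $LN\colon\Fold\to\Seg_n^T$ is essentially surjective.
\item The set $T$ has at least two elements.
\end{rome}
\end{thm}

\begin{proof}
If (iii) holds, we may permute the directions so that $\{1,2\}\subseteq T$, and then (i) follows from Theorem~\ref{thm:main}. Clearly (i) implies (ii).

Suppose that (iii) fails; we may assume that $T\subseteq\{1\}$. Let $L_1$ be the reflection of $\mathcal P_1$ onto $\Seg_1^T$. The functor $u\colon\Pn\to\mathcal P_1$ given by $uX=X_{\bullet,0,\dots,0}$ has a right adjoint $u_*$, with
\[ (u_*Y)_\bk=(Y_{k_1})^{[k_2]\times\dots\times[k_n]}. \]
The $1$-lines of $u_*Y$ are finite powers of $Y$. Its other lines are of the form $[k]\mapsto Z^{k+1}$, and so they are Segal spaces. Thus $u_*$ sends $\Seg_1^T$ into $\Seg_n^T$, and it follows that $u$ sends $L$-equivalences to $L_1$-equivalences. Since $u$ also sends $\Seg_n^T$ into $\Seg_1^T$, we get $uL\simeq L_1u$.

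For an $n$-fold category $\bA$, the simplicial set $uN\bA$ is the nerve of a category. The functor $L_1$ either leaves it unchanged or replaces it by its classifying diagram, whose space in degree $0$ is the classifying space of the groupoid of isomorphisms. Hence $(LN\bA)_{0,\dots,0}$ is a $1$-type. The constant presheaf at $S^2$ lies in $\Seg_n^T$ and does not have this property, so (ii) fails.
\end{proof}

\begin{rmk}
In particular, the horizontally complete double $\infty$-categories of \cite{Moser} are not all generated by nerves of double categories. They are, however, modeled by sets with three preorders. Indeed, they can be identified with the objects of $\Seg_3^{\{1,2\}}$ that are constant in direction $2$, and these form an admissible subcategory.
\end{rmk}

\section{Model structure for \texorpdfstring{$n$}{n}-preordered sets}\label{sec:MS}

In this section, we prove Theorem~\ref{thmC}. We fix $n\geq2$ and an admissible subcategory $\cC$, and we call a morphism of $\Pre$ a \textbf{weak equivalence} if its nerve is an $L$-equivalence. In Section~\ref{subsec:cyl}, we describe homotopy pushouts in $\Pre$ by an explicit mapping cylinder. In Section~\ref{subsec:constr}, we use these cylinders as generating cofibrations.

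Note that $\Pre$ is locally finitely presentable, and that its finitely presentable objects are the finite ones. A colimit is computed on underlying sets, and each of its preorders is generated by the images of the given ones.

\subsection{Mapping cylinders}\label{subsec:cyl}

Gluing along an isomorphism in direction $1$ alters the preorder $\leq_1$ on the object that is being attached. The interval that we use alternates between two directions, so that these alterations do not reach its midpoint.

\begin{defn}
Let $Z$ be the set $\{0,1,2,3,4\}$, where $\leq_1$ is the equivalence relation with classes $\{0,1\}$, $\{2,3\}$, $\{4\}$, where $\leq_2$ is the equivalence relation with classes $\{0\}$, $\{1,2\}$, $\{3,4\}$, and where the other preorders are equalities.

Given $f\colon A\to B$ and $g\colon A\to C$ in $\Pre$, the \textbf{double mapping cylinder} $M(f,g)$ is obtained from $A\times Z$ by gluing $A\times\{0\}$ to $B$ along $f$, and $A\times\{4\}$ to $C$ along $g$.
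\end{defn}

\begin{rmk}\label{rmk:cyl}
Write $A_i=A\times\{i\}$. The underlying set of $M(f,g)$ is $B\sqcup A_1\sqcup A_2\sqcup A_3\sqcup C$, and each of its preorders is a disjoint union, as follows.
\begin{rome}
\item The preorder $\leq_1$ is pulled back from $B$ on $B\sqcup A_1$, is pulled back from $A$ on $A_2\sqcup A_3$, and is the given one on $C$.
\item The preorder $\leq_2$ is the given one on $B$, is pulled back from $A$ on $A_1\sqcup A_2$, and is pulled back from $C$ on $A_3\sqcup C$.
\item For $d\geq3$, the preorder $\leq_d$ is the given one on each of the five summands.
\end{rome}
\end{rmk}

\begin{prop}\label{prop:pushout}
The object $LNM(f,g)$ is the pushout of $LNB\leftarrow LNA\to LNC$ in $\cC$, naturally in the span $(f,g)$.
\end{prop}

\begin{proof}
We first note that a grid in $Z$ takes at most two values, which are consecutive. Indeed, the $\leq_1$-class of its value at $x$ depends only on $x_2$, and the $\leq_2$-class depends only on $x_1$. So each $\leq_1$-class that occurs meets each $\leq_2$-class that occurs. Two distinct $\leq_1$-classes of $Z$ never both meet two distinct $\leq_2$-classes. Hence the grid lies in a single class of one of the two relations.

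Let $U=B\sqcup A_1\sqcup A_2$ and $U'=A_2\sqcup A_3\sqcup C$, with the preorders induced from $M(f,g)$. Applying the above to the projection $M(f,g)\to Z$, we see that $NM(f,g)=NU\cup NU'$. By Remark~\ref{rmk:cyl}, the induced preorders on $A_2$ are those of $A$, and so $NU\cap NU'=NA$. Therefore $NM(f,g)$ is the pushout of the monomorphisms $NU\leftarrow NA\to NU'$, both in $\Sn$ and in $\Pn$.

It remains to show that the natural projections $U\to B$ and $U'\to C$, which restrict to $f$ and $g$ on $A_2$, are weak equivalences. The first one is the composite of the retractions
\[ B\sqcup A_1\sqcup A_2\longrightarrow B\sqcup A_1\longrightarrow B \]
given by $(a,2)\mapsto(a,1)$ and $(a,1)\mapsto f(a)$. These are morphisms by Remark~\ref{rmk:cyl}. The first moves each element to a $\leq_2$-equivalent one, and the second to a $\leq_1$-equivalent one. So both are weak equivalences, by Lemma~\ref{lem:homotopy}(i) and (iii). The same argument, with the two directions exchanged, applies to $U'\to C$.
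\end{proof}

\begin{notation}
For $f\colon A\to B$, we set $M(f)=M(f,\id_A)$. We write $i_f\colon A\to M(f)$ for the inclusion of $A\times\{4\}$, and $p_f\colon M(f)\to B$ for the projection, so that $f=p_fi_f$.
\end{notation}

\begin{rmk}\label{rmk:factor}
The pushout of $i_f$ along $g\colon A\to C$ is the inclusion $C\to M(f,g)$. By Proposition~\ref{prop:pushout}, the inclusion $B\to M(f)$ is a weak equivalence, and hence so is its retraction~$p_f$.
\end{rmk}

\subsection{Constructing the model structure}\label{subsec:constr}

We use the following form of Smith's theorem. A class of morphisms in a locally presentable category is \textbf{perfect} if it contains the isomorphisms, satisfies $2$-out-of-$3$, is closed under filtered colimits, and contains a set of which all its members are filtered colimits.

\begin{thm}[{\cite[Proposition A.2.6.13]{HTT}}]\label{thm:smith}
Let $W$ be a class and $I$ a set of morphisms in a locally presentable category. Suppose that
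\begin{rome}
\item $W$ is perfect,
\item for every $A\to M$ in $I$, every morphism $A\to C$, and every $C\to C'$ in $W$, the induced morphism $M\sqcup_AC\to M\sqcup_AC'$ is in $W$, and
\item every morphism with the right lifting property with respect to $I$ is in $W$.
\end{rome}
Then there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.
\end{thm}

\begin{thm}\label{thm:MS}
There is a left proper combinatorial model structure on $\Pre$ whose weak equivalences are the morphisms inverted by $LN$. Its cofibrations are generated by the inclusions $i_f\colon A\to M(f)$, where $f$ ranges over the morphisms between finite $n$-preordered sets. The functor $LN$ identifies its underlying $\infty$-category with $\cC$.
\end{thm}

\begin{proof}
The last statement is Theorem~\ref{thm:main}. For the others, we check the conditions of Theorem~\ref{thm:smith}.

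The functor $LN\colon\Pre\to\cC$ preserves filtered colimits, since $N$, the inclusion $\Sn\to\Pn$, and $L$ all do. So the weak equivalences are closed under filtered colimits. They are the preimage of the equivalences under an accessible functor, and hence form an accessible subcategory of the arrow category by \cite[Proposition 5.4.6.6]{HTT}. They clearly contain the isomorphisms and satisfy $2$-out-of-$3$. This proves (i).

For (ii), let $g\colon A\to C$ be a morphism and let $w\colon C\to C'$ be a weak equivalence. By Remark~\ref{rmk:factor}, the morphism in question is $M(f,g)\to M(f,wg)$. It is a weak equivalence by Proposition~\ref{prop:pushout}.

For (iii), let $p\colon P\to P'$ have the right lifting property with respect to all the $i_f$. In the arrow category, $p$ is the colimit of the filtered category of all morphisms $(u,v)\colon f\to p$, where $f\colon A\to B$ has finite source and target. Given one of these, the lifting property provides a morphism $\ell\colon M(f)\to P$ with $\ell i_f=u$ and $p\ell=vp_f$. Thus $(u,v)$ factors as
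\[ f\xrightarrow{\ (i_f,\,\id_B)\ }p_f\xrightarrow{\ (\ell,\,v)\ }p, \]
where $p_f$ is a weak equivalence between finite objects. It follows that the weak equivalences span a cofinal filtered subcategory of the indexing category. Hence $p$ is a filtered colimit of weak equivalences, and so it is a weak equivalence.
\end{proof}

Theorem~\ref{thmC} now follows from Lemma~\ref{lem:admissible}, after permuting the directions if necessary.

\begin{rmk}
Two combinatorial model categories with equivalent underlying $\infty$-categories are connected by a zigzag of Quillen equivalences, by \cite{Dugger} and \cite[Remark A.3.7.7]{HTT}. For $\cC=\Cat_{(\infty,n)}$, the model structure of Theorem~\ref{thm:MS} is therefore connected by such a zigzag to the model structure for complete $n$-fold Segal spaces.
\end{rmk}

\section{Comparison with other homotopy theories of double categories}\label{sec:comparison}

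We now take $n=2$ and prove Theorem~\ref{thmD}. We write $L$ and $L'$ for the reflections of $\mathcal P_2$ onto $\DblCat_\infty$ and $\Cat_{(\infty,2)}$, and $W\subseteq W'$ for the classes of double functors inverted by $LN$ and $L'N$. We study the horizontal embedding in Section~\ref{subsec:H}, and other notions of equivalence in Section~\ref{subsec:others}.

\subsection{The horizontal embedding}\label{subsec:H}

For a $2$-category $\A$, the double category $\bbH\A$ has the morphisms of $\A$ as horizontal morphisms, only identities as vertical morphisms, and the $2$-cells of $\A$ as squares. So $N\bbH\A$ is the usual $2$-fold Segal set of $\A$, and $L'N\bbH\A$ is the $(\infty,2)$-category associated to $\A$.

We recall the following result. It is the rectification theorem of \cite{Haugseng} for enrichment in $\Cat$, combined with the comparison of enriched $\infty$-categories and iterated Segal spaces given there and with \cite[\S 6.1]{GH}. See \cite{Moser} for a version in terms of a right Quillen nerve.

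\begin{thm}\label{thm:known}
The functor $L'N\bbH\colon\TwoCat\to\Cat_{(\infty,2)}$ inverts exactly the biequivalences, and it induces a fully faithful functor on the localization of $\TwoCat$ at the biequivalences.
\end{thm}

To treat the class $W$ as well, we compare the two reflections. We use the underlying $2$-fold Segal space of a double Segal space, as in \cite{HaugsengSpans}.

\begin{lemma}\label{lem:LL}
If $X\in\mathcal P_2$ is such that $X_{0,\bullet}$ is constant, then $LX\simeq L'X$, naturally in $X$.
\end{lemma}

\begin{proof}
For $Y\in\DblCat_\infty$, define $UY\in\mathcal P_2$ by the pullback
\[ (UY)_{p,q}=Y_{p,q}\times_{(Y_{0,q})^{p+1}}(Y_{0,0})^{p+1}. \]
It is a limit of double Segal spaces, and $(UY)_{0,\bullet}$ is constant. Each line $(UY)_{p,\bullet}$ is a limit of complete Segal spaces, and $(UY)_{\bullet,0}=Y_{\bullet,0}$ is complete. So $UY$ is an $(\infty,2)$-category by Remark~\ref{rmk:JFS}.

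For any $X'\in\mathcal P_2$, the map $\Map(X',UY)\to\Map(X',Y)$ is a pullback of the map
\[ \Map(X'_{0,\bullet},Y_{0,0})\to\Map(X'_{0,\bullet},Y_{0,\bullet}), \]
where $Y_{0,0}$ is seen as a constant simplicial space. If $X'_{0,\bullet}$ is constant, then both of these spaces are $\Map(X'_{0,0},Y_{0,0})$, and the map is an equivalence. Applying this to $X'=L'X$ and to $X'=X$, we get
\[ \Map(L'X,Y)\simeq\Map(L'X,UY)\simeq\Map(X,UY)\simeq\Map(X,Y). \]
Hence $X\to L'X$ is an $L$-equivalence whose target lies in $\DblCat_\infty$.
\end{proof}

\begin{thm}\label{thm:H}
Endow $\DblCat$ with either $W$ or $W'$ as its weak equivalences. A $2$-functor $F$ is a biequivalence if and only if $\bbH F$ is a weak equivalence, and $\bbH\colon\TwoCat\to\DblCat$ induces a fully faithful functor between the localizations.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, the two localizations of $\DblCat$ are identified with $\DblCat_\infty$ and with its full subcategory $\Cat_{(\infty,2)}$. By Lemma~\ref{lem:LL}, the functor induced by $\bbH$ is identified with $L'N\bbH$ in both cases. We conclude by Theorem~\ref{thm:known}.
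\end{proof}

\begin{rmk}
The class $W$ is invariant under exchanging the two directions. So, for this class, Theorem~\ref{thm:H} also holds for the vertical embedding $\bbV\colon\TwoCat\to\DblCat$.
\end{rmk}

\subsection{Other notions of equivalence}\label{subsec:others}

In the gregarious model structure on $\DblCat$, every object is fibrant, and the trivial fibrations are the double functors that are surjective on objects, full on horizontal and on vertical morphisms, and fully faithful on squares; see \cite[\S 5]{MSVeq}. Its weak equivalences are the \textbf{gregarious equivalences}.

\begin{prop}\label{prop:greg}
Every gregarious equivalence lies in $W$. Consequently, $\DblCat_\infty$ and $\Cat_{(\infty,2)}$ are localizations of the $\infty$-category presented by the gregarious model structure.
\end{prop}

\begin{proof}
By Ken Brown's Lemma, it is enough to consider a trivial fibration $F\colon\bA\to\bB$. Let $\bC$ be the double category with the objects and vertical morphisms of $\bA$, whose horizontal morphisms $x\to y$ are the horizontal morphisms $Fx\to Fy$ of $\bB$, and whose squares are the squares of $\bB$ with the corresponding boundary. Then $F$ factors as $\bA\to\bC\to\bB$.

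The $2$-lines of the nerve of a double category are nerves of categories whose objects are strings of horizontal morphisms. On these categories, $\bA\to\bC$ is surjective on objects and fully faithful, since $F$ is full on horizontal morphisms and fully faithful on squares. The $1$-lines are nerves of categories whose objects are strings of vertical morphisms. On these, $\bC\to\bB$ is fully faithful by construction, and it is surjective on objects since $F$ is surjective on objects and full on vertical morphisms.

The nerve of an equivalence of categories is a $J$-homotopy equivalence. So both double functors lie in $W$ by Lemma~\ref{lem:homotopy}(ii). The second statement then follows from Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:H} and Proposition~\ref{prop:greg} together give Theorem~\ref{thmD}. We end by comparing $W$ with the double biequivalences of \cite{MSV}.

\begin{rmk}
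The two classes agree on the image of $\bbH$, but neither contains the other. The double functor from $J_2$ to the terminal double category lies in $W$. It is not a double biequivalence, since there is no horizontal morphism between the two objects of $J_2$.

For the converse, let $P$ be the set of pairs $(i,e)$, where $e$ is a two-element subset of $\{0,1,2\}$ and $i\in e$. Set $(i,e)\leq_1(i',e')$ if $i=i'$, and $(i,e)\leq_2(i',e')$ if $e=e'$ and $i\leq i'$. The projection from $P$ to the vertical double category $\bbV[2]$ is surjective on objects and on vertical morphisms, full on horizontal morphisms, and fully faithful on squares. It is thus a trivial fibration in the model structure of \cite{MSV}. By Lemma~\ref{lem:homotopy}(ii), however, $NP$ is $L$-equivalent to its image in $N\bbV[2]$, which is $\partial\Delta[2]$ placed vertically. An $L$-equivalence induces an equivalence of classifying spaces, because the constant presheaves lie in $\DblCat_\infty$. Since $\partial\Delta[2]$ is not contractible, the projection does not lie in $W$.
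\end{rmk}

\end{document}
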